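\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\tilde g}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator\diver{div}
\DeclareMathOperator\Hess{Hess}
\DeclareMathOperator\sect{Sect}
\DeclareMathOperator\vol{Vol}

\begin{document}

\title[Solvability after small perturbations of the metric]{Solvability of asymptotic Dirichlet problems on Hadamard manifolds after small perturbations of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every Cartan-Hadamard manifold of dimension $n\ge3$ with sectional curvatures $\le-1$, the asymptotic Dirichlet problem for the Laplace equation becomes solvable for all continuous data once the metric is multiplied by a suitable function that is arbitrarily close to $1$ and tends to $1$ at infinity. No lower curvature bound is assumed. After a non-conformal perturbation that is small in the same sense, any one prescribed datum is attained by a minimal graph and by $p$-harmonic functions for all $p$. For the Laplace and minimal graph equations the upper bound can be relaxed to $-c/(r^2\log r)$ with $c>1$, but not with $c<1$.
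\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we prove that, up to an arbitrarily small change of the metric, an upper bound for the curvature of a Cartan-Hadamard manifold is enough to solve the asymptotic Dirichlet problem. We treat the Laplace equation and the quasilinear equations
\begin{equation}\label{Qeq}
Q[u]:=\diver\Bigl(\frac{a(\abs{\nabla u})}{\abs{\nabla u}}\nabla u\Bigr)=0,
\end{equation}
among them the minimal graph equation
\begin{equation}\label{mineq}
\diver\frac{\nabla u}{\sqrt{1+\abs{\nabla u}^2}}=0.
\end{equation}
For the unchanged metric the statement is false, by the examples of Ancona \cite{A94}, Borb\'ely \cite{Bor}, and Holopainen and Ripoll \cite{HR}.

Throughout, $(M,g)$ is a Cartan-Hadamard manifold of dimension $n\ge3$, so it is complete, simply connected, and non-positively curved. We fix $o\in M$ and write $r=d(o,\cdot)$ and $B_R=\{r<R\}$. The polar angle is denoted by $\theta=(\theta_1,\dots,\theta_n)\in\Sph^{n-1}\subset T_oM=\R^n$. The sphere at infinity $M(\infty)$ is identified with $\Sph^{n-1}$, and $x\to\xi\in M(\infty)$ in the compactification $\bar M=M\cup M(\infty)$ means that $r(x)\to\infty$ and $\theta(x)\to\xi$. The \emph{asymptotic Dirichlet problem} with datum $h\in C(M(\infty))$ asks for $u\in C(\bar M)$ with $Q[u]=0$ in $M$ and $u=h$ on $M(\infty)$.

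A smooth metric $\tg$ is called an \emph{$\eps$-perturbation} of $g$ if
\[
e^{-\eps}g\le\tg\le e^{\eps}g\quad\text{and}\quad\abs{\tg-g}_g\to0\ \text{ as }r\to\infty.
\]
We write $Q_{\tg}$ for the operator \eqref{Qeq} formed with $\tg$. The compactification $\bar M$ is always that of $g$. If $\sect_g\le-1$, it is also the Gromov compactification of $(M,\tg)$.

We assume that $a\in C[0,\infty)\cap C^\infty(0,\infty)$, that $a(0)=0$, and that
\begin{equation}\label{struct}
a(t)\le A_0t^{p-1},\qquad 0<ta'(t)\le q\,a(t)
\end{equation}
for all $t>0$, with constants $A_0,q>0$ and $p\ge1$. This is the class of \cite{HR}, where $a(t)=t\mathcal A(t^2)$ and $q=1+2B_0$. One can take $q=1$ for \eqref{mineq} and $q=p-1$ for the $p$-Laplace equation. Solutions and subsolutions are continuous functions in $W^{1,p}_{\rm loc}$ that satisfy $Q[u]=0$, respectively $Q[u]\ge0$, in the weak sense. For existence statements we also assume that, for every smooth metric,
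\begin{itemize}
\item[(A)] the Dirichlet problem with continuous data is solvable in every bounded smooth domain with strictly mean convex boundary, and
\item[(B)] every bounded sequence of solutions has a subsequence that converges locally uniformly to a solution.
\end{itemize}
Both properties hold for the minimal graph equation \cite{ARS,Spr} and for the $p$-Laplace equation, $1<p<\infty$ \cite{HKM}.

Our main result is the following. The radial curvatures are the sectional curvatures of the planes that contain $\nabla r$.

\begin{Thm}\label{thm:main}
Let $(M,g)$ be a Cartan-Hadamard manifold of dimension $n\ge3$ whose radial curvatures are at most $-c/(r^2\log r)$ outside a compact set, with $c>1$. Let $\eps>0$.
\begin{enumerate}
\item[(a)] There is a conformal $\eps$-perturbation $\tg=e^{2\phi}g$ such that the asymptotic Dirichlet problem for the Laplacian of $\tg$ is uniquely solvable for all continuous data.
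\item[(b)] For each $h\in C(M(\infty))$ there is an $\eps$-perturbation $\tg$ such that the asymptotic Dirichlet problem for $Q_{\tg}$ with datum $h$ is uniquely solvable for all $Q$.
\item[(c)] There are an $\eps$-perturbation $\tg$ and a countable union $E\subset M(\infty)$ of great $(n-2)$-spheres such that, for all $Q$ and all $h\in C(M(\infty))$, some bounded solution of $Q_{\tg}[u]=0$ in $M$ tends to $h(\xi)$ at every $\xi\in M(\infty)\setminus E$.
\end{enumerate}
In {\rm(b)} and {\rm(c)}, $Q$ ranges over the operators that satisfy \eqref{struct}, {\rm(A)}, {\rm(B)}, and
\begin{equation}\label{range}
q<n-1,\quad\text{or}\quad\sect_g\le-1\text{ and $q$ is arbitrary.}
\end{equation}
\end{Thm}

Greene and Wu conjectured that the bound $\sect\le-C/r^2$ forces the existence of non-constant bounded harmonic functions; see \cite{GW,ATU}. Their conjecture is therefore true up to a perturbation, and so is its analogue for minimal graphs.

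\begin{corollary}
If $\sect_g\le-C/r^2$ outside a compact set for some $C>0$, then for every $\eps>0$ there is an $\eps$-perturbation of $g$ that carries non-constant bounded harmonic functions and non-constant bounded entire solutions of \eqref{mineq}.
\end{corollary}

The constant $1$ in parts (a) and (b) of Theorem~\ref{thm:main} is optimal, even if all bi-Lipschitz changes of the metric are allowed.

\begin{Thm}\label{thm:sharp}
For every $n\ge3$ and $c<1$ there are a Cartan-Hadamard $n$-manifold $(M,g)$, with $\sect\le-c/(r^2\log r)$ outside a compact set, and a function $h\in C(M(\infty))$ with the following property. The asymptotic Dirichlet problem for $Q_{\tg}$ with datum $h$ has no solution, for any metric $\tg$ bi-Lipschitz equivalent to $g$ and any $Q$ satisfying \eqref{struct}.
\end{Thm}

For the Laplacian, the asymptotic Dirichlet problem was solved by Choi \cite{Choi} under a convexity assumption at infinity, and by Anderson \cite{And} and Sullivan \cite{Sul} under the pinching $-b^2\le\sect\le-1$; see also \cite{AS}. Ancona \cite{A87} replaced the lower bound by bounded local geometry. Hsu \cite{Hsu} and Ji \cite{Ji} allowed the lower bound to diverge exponentially, and Cheng \cite{Cheng} and V\"ah\"akangas \cite{Va} used pointwise pinching instead. The equations \eqref{Qeq} were treated under lower curvature bounds in \cite{CHR1,RT}. The upper bound of Theorem~\ref{thm:main} is sufficient by itself for harmonic functions on surfaces \cite{Neel}. In higher dimensions the closest earlier result is due to Casteras, Holopainen, and Ripoll.

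\begin{Thm}[\cite{CHR2}]\label{thm:CHR}
Let $n\ge3$ and suppose that
\[
-\frac{(\log r)^{2\bar\eps}}{r^2}\le\sect\le-\frac{1+\eps}{r^2\log r}
\]
outside a compact set, where $\eps>\bar\eps>0$. Then the asymptotic Dirichlet problems for the Laplace equation and for \eqref{mineq} are solvable for all continuous data.
\end{Thm}

In the opposite direction, building on Borb\'ely's example \cite{Bor}, Holopainen and Ripoll obtained the following.

\begin{Thm}[\cite{HR}]\label{thm:HR}
On a certain $3$-dimensional Cartan-Hadamard manifold with $\sect\le-1$, every solution of \eqref{Qeq} that extends continuously to $\bar M$ is constant, for every $Q$ satisfying \eqref{struct}.
\end{Thm}

Theorem~\ref{thm:main} removes the lower bound from Theorem~\ref{thm:CHR} at the cost of a perturbation, and it shows that every example as in Theorem~\ref{thm:HR} is unstable. Such a manifold has two conformal and asymptotically equal metrics, for one of which harmonic functions attain all continuous data and for the other only the constants. Thus solvability cannot be characterized by any condition that is invariant under bi-Lipschitz changes of the metric. This is in contrast with boundary regularity in Euclidean domains \cite{LSW}. We also note that the critical constant $c=1$ differs from the constant $1/2$ found by March \cite{Mar} for rotationally symmetric manifolds of dimension $n\ge3$.

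The perturbations are small only in the uniform norm, and we do not claim that $\tg$ has non-positive curvature. Our results do not decide whether $g$ itself has non-constant bounded solutions. We also leave open the case $c=1$, and whether the set $E$ in (c) can be taken empty for a nonlinear operator.

The proofs start from the barriers of Anderson and Schoen \cite{AS}, which are sums of an angular function and a radial superharmonic function. Lower curvature bounds are normally needed to control the Hessian of the angular part. We tilt the metric instead, so that the gradient of the whole barrier becomes radial and this Hessian drops out. Different barriers need different tilts. In the linear case we let the solution select the tilt at each point, by a fixed point argument. Coefficients adapted to a desired solution appear in another context in \cite{DM}, and the instability of the Liouville property under bi-Lipschitz changes was discovered by Lyons \cite{Ly}. Section~\ref{sec:final} uses the scalar approximation of Marino and Spagnolo \cite{MS}. The example in Section~\ref{sec:example} is a warped product in the spirit of \cite{A94,Bor,HR}.

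\section{Main results}\label{sec:results}

Under the assumptions of Theorem~\ref{thm:main} there is a smooth convex function $f$ on $[0,\infty)$, with $f(0)=0$ and $f'(0)=1$, such that
\begin{equation}\label{H}
\text{the radial curvatures are at most }-\frac{f''(r)}{f(r)},\quad\text{and}\quad\int_1^\infty\frac{dt}{f(t)}<\infty.
\end{equation}
Indeed, solve $f''=Kf$, where $K$ is $c/(r^2\log r)$ multiplied by a cut-off function that vanishes on a large interval $[0,R]$. Then $f\ge r(\log r)^{c'}$ for $1<c'<c$ and large $r$ \cite[Proposition~3.4]{Choi}. If $\sect\le-1$, we take $f=\sinh$.

Theorems~\ref{thm:main} and \ref{thm:sharp} will be deduced from the next three results.

\begin{Thm}\label{thm:map}
Assume \eqref{H}. For every $\eps>0$ there are a conformal $\eps$-perturbation $\tg$ and a map $u\in C(\bar M;\R^n)$ with $\tg$-harmonic components such that $u=\theta$ on $M(\infty)$.
\end{Thm}

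\begin{Thm}\label{thm:barrier}
Assume \eqref{H}. Let $O_1,O_2,\dots$ be open subsets of $M(\infty)$ and let $Z=\bigcap_kO_k$. For every $\eps>0$ there is an $\eps$-perturbation $\tg$ with the following properties.
\begin{enumerate}
\item[(a)] The spheres $\partial B_m$, $m=3,4,\dots$, are strictly mean convex for $\tg$.
\item[(b)] Let $Q$ satisfy \eqref{struct} and \eqref{range}, and let $k$ be large enough, depending on $q$. Let $V\subset M(\infty)$ be open with $\partial V\cap O_k=\emptyset$, and let $L>0$. Then there is a $Q_{\tg}$-subsolution $b$ on $M$ such that $0\le b\le L$, $b=0$ outside the cone $\{\theta\in V\}$, and $b$ tends to $L$ at every point of $V\cap Z$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm:example}
Let $n\ge3$, $c<1$, and let $\Sigma\subset\Sph^{n-1}$ consist of the equator and the two poles. There is a Cartan-Hadamard $n$-manifold $(M,g)$, with $\sect\le-c/(r^2\log r)$ outside a compact set, such that the following holds for every $\tg$ bi-Lipschitz equivalent to $g$ and every $Q$ satisfying \eqref{struct}. A bounded non-negative $Q_{\tg}$-subsolution on $M$ that vanishes in a neighborhood of $\Sigma$ in $\bar M$ vanishes identically.
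\end{Thm}

We use two standard consequences of the monotonicity of $a$. The positive part of a subsolution is a subsolution. Moreover, the comparison principle holds: a subsolution that lies below a supersolution on the boundary of a bounded open set lies below it inside; see \cite[Section~2]{HR}. All uniqueness claims follow from this.

For the linear theory, let $\mathcal M$ be the set of measurable fields $A$ of symmetric endomorphisms of $TM$ with $\frac14\le A\le4$, and put $L_A=\diver(A\nabla\,\cdot\,)$. Norms, operators, and volumes without a subscript refer to $g$.

\begin{Lem}\label{lem:linear}
Let $A\in\mathcal M$. Suppose that a continuous map $u\colon\bar M\setminus\bar B_{R_0}\to\R^n$ satisfies $L_Au=0$ and $\abs u\le1$ in $M\setminus\bar B_{R_0}$, and $u=\theta$ on $M(\infty)$. Let $R>R_0$ and $h\in C(M(\infty))$. Then, for every $A'\in\mathcal M$ that equals $A$ outside $B_R$, the asymptotic Dirichlet problem for $L_{A'}$ with datum $h$ has a unique solution. These solutions form an equicontinuous family on $\bar M$.
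\end{Lem}

\begin{proof}
Extend $h$ continuously to $\bar M$, and let $h_m$ solve $L_{A'}h_m=0$ in $B_m$ with boundary values $h$. Fix $\xi\in M(\infty)$. By the strong maximum principle, the function $\psi=1-u\cdot\xi$ is positive on $\bar M\setminus B_R$ except at $\xi$, where it vanishes. Given $\delta>0$, we can therefore choose $C$ so that $\abs{h-h(\xi)}\le\delta+C\psi$ on $\bar M\setminus B_R$ and $C\psi\ge2\max\abs h$ on $\partial B_R$. The maximum principle gives
\[
\abs{h_m-h(\xi)}\le\delta+C\psi\quad\text{in }B_m\setminus B_R,
\]
with $C$ independent of $m$ and $A'$. Together with the interior estimate of De Giorgi and Nash \cite[Chapter~8]{GT}, this proves the lemma upon letting $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(a)} assuming Theorem~\ref{thm:map}]
We may take $\eps$ small. The harmonic functions of $e^{2\phi}g$ are the solutions of $L_Au=0$ with $A=e^{(n-2)\phi}I$. The map in Theorem~\ref{thm:map} satisfies $\abs u\le1$ by the maximum principle, so Lemma~\ref{lem:linear} applies.
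\end{proof}

For the nonlinear equations we need one more fact, which is proved in Section~\ref{sec:decay}.

\begin{Lem}\label{lem:decay}
Let $\tg$ be bi-Lipschitz equivalent to $g$ and let $Q$ satisfy \eqref{struct} and \eqref{range}. Let $z_m\ge0$ be uniformly bounded $Q_{\tg}$-subsolutions in $M\setminus\bar B_R$, each vanishing outside some ball, that converge pointwise to a subsolution $z$. Then $z\to0$ as $r\to\infty$.
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(b)} and {\rm(c)} assuming Theorem~\ref{thm:barrier} and Lemma~\ref{lem:decay}]
For (c), choose great $(n-2)$-spheres $S_1,S_2,\dots$ whose normals are dense in $\Sph^{n-1}$. Put $E=\bigcup_iS_i$ and $O_k=M(\infty)\setminus(S_1\cup\dots\cup S_k)$, so that $Z=M(\infty)\setminus E$. Any two points are strictly separated by some $S_i$. By compactness, the largest diameter of a component of $O_k$ tends to zero. For (b), put $O_k=\{kh\notin\mathbb Z\}$, so that $Z=\{h\notin\mathbb Q\}$.

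In both cases, given $h$, $\xi\in Z$, and $\delta>0$, there is for all large $k$ an open set $V\ni\xi$ such that $\partial V\cap O_k=\emptyset$ and $\abs{h-h(\xi)}\le\delta/2$ on $V$. In (c) it is a component of $O_k$, and in (b) it is a set $\{j<kh<j+1\}$ with $j\in\mathbb Z$.

Let $\tg$ be given by Theorem~\ref{thm:barrier}. By (A) there are solutions $u_m\in C(\bar B_m)$ with boundary values $h\circ\theta$. By (B) and a diagonal argument, a subsequence converges locally uniformly to a bounded solution $u$ on $M$. Take $L>\max h-\min h$ and let $b$ be the subsolution associated with $V$. The inequality
\[
\abs{u_m-h(\xi)}\le\delta/2+L-b
\]
holds on $\partial B_m$, and hence in $B_m$ by comparison. Therefore $\xi$ has a neighborhood $W$ in $\bar M$, independent of $m$, such that
\begin{equation}\label{unif}
\abs{u_m-h(\xi)}\le\delta\quad\text{in }W\cap\bar B_m.
\end{equation}
In particular $u$ tends to $h(\xi)$ at every $\xi\in Z$. This proves (c).

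To finish (b), let $\xi\in M(\infty)$ be arbitrary, let $t>h(\xi)$ be irrational, and let $\delta>0$. The compact set $\{h=t\}$ lies in $Z$. By \eqref{unif} there are $R>0$ and an open set $N\supset\{h=t\}$ such that $u_m\le t+\delta$ in $\{R<r\le m,\ \theta\in N\}$ for all $m$. On $M\setminus\bar B_R$, define $z_m=(u_m-t-\delta)_+$ where $r<m$ and $h\circ\theta<t$, and $z_m=0$ elsewhere. This function vanishes near the cone over $\{h=t\}$ and near $\partial B_m$, so it is a subsolution. Along our subsequence the $z_m$ converge to the subsolution formed in the same way from $u$. Lemma~\ref{lem:decay} gives $\limsup_{x\to\xi}u(x)\le t+\delta$. Letting $t\to h(\xi)$ and $\delta\to0$, and repeating the argument for $-u$, we find that $u$ tends to $h(\xi)$ at $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} assuming Theorem~\ref{thm:example}]
Choose $h$ with $h=0$ on $\Sigma$ and $\max h=2$. If $u$ were a solution with datum $h$, then $(u-1)_+$ would contradict Theorem~\ref{thm:example}.
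\end{proof}

\section{Construction of the metric: Tilting}\label{sec:tilt}

In Sections~\ref{sec:tilt}--\ref{sec:sub} we assume \eqref{H}. The Rauch and Hessian comparison theorems \cite{GW} give
\begin{equation}\label{comp}
\abs{d\theta(X)}\le\frac{\abs X}{f(r)},\qquad\Delta r\ge(n-1)\frac{f'(r)}{f(r)}.
\end{equation}

Call a $1$-form $\beta$ \emph{tangential} if $\beta(\nabla r)=0$. Write $g=dr^2+g_T$. For a tangential form $\beta$ with $\abs\beta\le1/2$ and a positive function $\lambda=\lambda(r)$, define
\begin{equation}\label{tilt}
g_{\beta,\lambda}=(dr-\beta)^2+\lambda^2g_T,\qquad g_\beta=g_{\beta,1}.
\end{equation}

\begin{Lem}\label{lem:tilt}
The metrics \eqref{tilt} have the following properties.
\begin{enumerate}
\item[(a)] The vector field $\nabla r$ has unit length for $g_{\beta,\lambda}$, and its $g_{\beta,\lambda}$-dual is the form $dr-\beta$.
\item[(b)] The volume form of $g_{\beta,\lambda}$ is $\lambda^{n-1}$ times that of $g$.
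\item[(c)] Tangential $1$-forms have the same norm for $g_\beta$ as for $g$.
\item[(d)] $(1-\abs\beta)^2g\le g_\beta\le(1+\abs\beta)^2g$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $dr,\omega^2,\dots,\omega^n$ is an orthonormal coframe for $g$, then $dr-\beta$, $\lambda\omega^2,\dots,\lambda\omega^n$ is one for $g_{\beta,\lambda}$. Since $\beta$ is a linear combination of $\omega^2,\dots,\omega^n$, we obtain (a)--(c). Finally, (d) follows from $g_\beta(X,X)=\abs{X-\beta(X)\nabla r}^2$.
\end{proof}

By (b) and (d), the Laplacian of $g_\beta$ is $L_A$, where $A\in\mathcal M$ depends smoothly on $\beta$ and
\begin{equation}\label{Abound}
(1+\abs\beta)^{-2}\le A\le(1-\abs\beta)^{-2}.
\end{equation}

Fix $\alpha\in(0,1)$ and set
\[
\tau(r)=\int_r^\infty\frac{dt}{f(t)},\qquad U=\tau^\alpha,\qquad\omega=\frac1{f\abs{U'}}=\frac{\tau^{1-\alpha}}{\alpha}.
\]
All three functions decrease to zero. From $U'=-\alpha\tau^{\alpha-1}/f$ and \eqref{comp} we get
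\[
-\Delta U\ge\frac{\alpha(1-\alpha)\tau^{\alpha-2}+(n-2)\alpha\tau^{\alpha-1}f'}{f^2}
\ge\frac{\alpha(1-\alpha)\tau^{2\alpha-2}}{f^2U}.
\]
Hence, whenever $R_0$ is large enough,
\begin{equation}\label{Usuper}
\omega\le\frac1{10}\quad\text{and}\quad-\Delta U\ge\frac{n-1}{4f^2U}\qquad\text{for }r\ge R_0.
\end{equation}

\section{The Laplace operator of a tilted metric}\label{sec:laplace}

Fix a smooth map $P\colon\R^n\to\R^n$ with $\abs P\le1$ and $P(z)=z/\abs z$ for $\abs z\ge1$. To a measurable map $u$ from a subset of $\{r>R_0\}$ into $\R^n$ we associate
\begin{equation}\label{betau}
e=P\Bigl(\frac{u-\theta}{U}\Bigr),\qquad\beta[u]=\frac1{\abs{U'}}\sum_{i=1}^ne_i\,d\theta_i.
\end{equation}
The form $\beta[u]$ is tangential, and $\abs{\beta[u]}\le\omega$ by \eqref{comp}. Its value at $x$ is a smooth function of $(x,u(x))$. Let $A[u]$ be the corresponding coefficient field. We consider the system
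\begin{equation}\label{system}
L_{A[u]}u_i=0,\qquad i=1,\dots,n,
\end{equation}
first on an annulus $\Omega=\{R_0<r<R\}$.

\begin{Lem}\label{lem:exist}
The system \eqref{system} has a weak solution with $u-\theta\in W^{1,2}_0(\Omega;\R^n)$ and $\abs u\le1$.
\end{Lem}

\begin{proof}
For $y\in L^2(\Omega;\R^n)$, let $Ty\in\theta+W_0^{1,2}(\Omega;\R^n)$ solve the linear equations $L_{A[y]}(Ty)_i=0$. By uniform ellipticity the range of $T$ is bounded in $W^{1,2}$, hence relatively compact in $L^2$. If $y_j\to y$ in $L^2$, then $A[y_j]\to A[y]$ boundedly and in measure, so
\[
\|\nabla(Ty_j-Ty)\|_2\le4\,\|(A[y_j]-A[y])\nabla Ty\|_2\to0.
\]
Schauder's theorem now gives a fixed point $u$ of $T$. The maximum principle gives $u\cdot\xi\le1$ for every unit vector $\xi$.
\end{proof}

The next estimate is the main point of the proof. It involves neither second derivatives of $\theta$ nor the volume of $\Omega$.

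\begin{Lem}\label{lem:key}
The solution in Lemma~\ref{lem:exist} satisfies $\abs{u-\theta}\le U$ in $\Omega$.
\end{Lem}

\begin{proof}
Put $z=u-\theta$, $\beta=\beta[u]$, and $\varphi=(\abs z-U)_+$. Let $\langle\cdot,\cdot\rangle_\beta$ be the inner product of $g_\beta$ on $1$-forms. The functions $\varphi\in W^{1,2}_0$ and $e_i\in W^{1,2}$ are bounded. We may thus test the $i$th equation with $\varphi e_i$ and sum over $i$ to get
\begin{equation}\label{tested}
0=\int_\Omega\Bigl\langle\sum_ie_i\,du_i,\,d\varphi\Bigr\rangle_\beta+\int_\Omega\varphi\sum_i\langle du_i,de_i\rangle_\beta.
\end{equation}
Only the set $\{\abs z>U\}$ contributes. There $z=\abs z\,e$ and $\abs e=1$, so almost everywhere on this set
\[
\sum_ie_i\,de_i=0,\qquad du_i=e_i\,d\abs z+\abs z\,de_i+d\theta_i.
\]
Since $U'<0$, the definition of $\beta$ gives
\[
\sum_ie_i\,du_i=d\abs z+\sum_ie_i\,d\theta_i=d\varphi+U'(dr-\beta).
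\]
By Lemma~\ref{lem:tilt}(a), the first integral in \eqref{tested} therefore equals
\[
\int_\Omega\abs{d\varphi}_\beta^2+\int_\Omega\langle\nabla U,\nabla\varphi\rangle
=\int_\Omega\abs{d\varphi}_\beta^2-\int_\Omega\varphi\,\Delta U.
\]
For the second integral we use Lemma~\ref{lem:tilt}(c) and \eqref{comp}:
\[
\sum_i\langle du_i,de_i\rangle_\beta
=\sum_i\Bigl(\abs z\abs{de_i}_\beta^2+\langle d\theta_i,de_i\rangle_\beta\Bigr)
\ge-\frac{\sum_i\abs{d\theta_i}^2}{4\abs z}\ge-\frac{n-1}{4f^2U}.
\]
Altogether,
\[
\int_\Omega\abs{d\varphi}^2_\beta+\int_\Omega\varphi\Bigl(-\Delta U-\frac{n-1}{4f^2U}\Bigr)\le0.
\]
By \eqref{Usuper} both terms are non-negative. Hence $d\varphi=0$, and so $\varphi=0$.
\end{proof}

\begin{Prop}\label{prop:tilt}
For every sufficiently large $R_0$ there is a smooth tangential form $\beta$, vanishing in $B_{R_0}$ and with $\abs\beta\le\omega(r)$, such that the asymptotic Dirichlet problem for the Laplacian of $g_\beta$ is solvable for all continuous data.
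\end{Prop}

\begin{proof}
Let $u^R$ be the solution on $\{R_0<r<R\}$. Its components are bounded solutions of uniformly elliptic scalar equations. They are therefore bounded in $W^{1,2}$ and in a H\"older space on each compact subset of $\{r>R_0\}$, uniformly in $R$. Along a sequence $R\to\infty$ the maps $u^R$ converge locally uniformly, and weakly in $W^{1,2}_{\rm loc}$, to a map $u$. Since $A[u^R]\to A[u]$ locally uniformly, $u$ solves \eqref{system} in $\{r>R_0\}$. The coefficients $A[u]$ are locally H\"older continuous, and repeated use of the Schauder estimates shows that $u$ and $\beta[u]$ are smooth.

We have $\abs u\le1$, and $\abs{u-\theta}\le U$ by Lemma~\ref{lem:key}. Hence $u$ extends continuously to $M(\infty)$ with the values $\theta$. Put $\beta=\zeta(r)\beta[u]$, where $0\le\zeta\le1$ is smooth, $\zeta=0$ for $r\le R_0+1$, and $\zeta=1$ for $r\ge R_0+2$. The claim follows from Lemma~\ref{lem:linear}, applied outside $\bar B_{R_0+2}$.
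\end{proof}

\section{Construction of the metric: The conformal factor}\label{sec:final}

We now replace the tilt by a rapidly oscillating scalar coefficient. We use $G$-convergence of fields in $\mathcal M$ on bounded open sets, reading the operators in the global chart $\exp_o$. The following facts can be found in \cite[Chapters~1 and~5]{JKO}. The convergence is compact and metrizable. It is local, it preserves inequalities between symmetric coefficients, and it is implied by convergence almost everywhere. If $A_j$ $G$-converges to $A$, then a uniform limit of solutions of $L_{A_j}u_j=0$ solves $L_Au=0$. Finally, if $A(y)$ is periodic on $\R^n$, then $A(jy)$ $G$-converges to the homogenized matrix as $j\to\infty$.

The next lemma is a version of the theorem of Marino and Spagnolo \cite{MS}. We include the proof because we need the bound for $w_j$.

\begin{Lem}\label{lem:MS}
There are $\delta_n,C_n>0$ with the following property. Let $D\subset M$ be bounded and open, and let $A\in\mathcal M$ be continuous on $\bar D$ with $1-\delta\le A\le1+\delta$ there, where $\delta\le\delta_n$. Then $A$ is the $G$-limit on $D$ of scalar fields $w_jI$ with $\abs{w_j-1}\le C_n\sqrt\delta\le1/2$.
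\end{Lem}

\begin{proof}
Suppose first that the metric is Euclidean and that $A$ is a constant diagonal matrix with entries $\lambda_i$. Define $b_i\in[0,2\sqrt\delta]$ by $\lambda_i=(1+\delta)\sqrt{1-b_i^2}$, and set
\[
w(y)=(1+\delta)\prod_{i=1}^n(1+b_i\cos y_i).
\]
Then $\abs{w-1}\le C_n\sqrt\delta$. The periodic field $\sqrt{1-b_i^2}\,(1+b_i\cos y_i)^{-1}\partial_i$ is a gradient and has mean $\partial_i$. Its product with $w$ is divergence free and has mean $\lambda_i\partial_i$. Thus the homogenized matrix of $w$ is $A$, and we may take $w_j(y)=w(jy)$.

In general, fix a small $\eta>0$ and divide $D$, up to a null set, into finitely many small open pieces. On each piece freeze $g$ and $A$ at one point. Choose affine coordinates in which the frozen metric is Euclidean and the frozen $A$ is diagonal, and define $w_j$ as above. If the pieces are small enough, the coefficient matrices of $L_{w_jI}$ and $L_A$ are within a factor $1+\eta$ of the frozen ones. By locality and monotonicity, every $G$-limit point of $(w_jI)$ lies between $(1+\eta)^{-2}A$ and $(1+\eta)^2A$. We let $\eta\to0$ and take a diagonal sequence.
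\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Call $A\in\mathcal M$ \emph{good} if there is $u_A\in C(\bar M;\R^n)$ with $L_Au_A=0$ and $u_A=\theta$ on $M(\infty)$. We use two observations.

(i) Let $A$ be good, and let $A_j\in\mathcal M$ agree with $A$ outside a fixed ball and $G$-converge to $A$. Then the $A_j$ are good and $u_{A_j}\to u_A$ uniformly on $\bar M$. Indeed, by Lemma~\ref{lem:linear} the maps $u_{A_j}$ exist and are equicontinuous. Every limit point solves $L_Au=0$ with boundary values $\theta$, so it equals $u_A$.

(ii) Let $A^0,A^1,\dots$ be good, with $\sup\abs{u_{A^k}-u_{A^{k-1}}}\le2^{-k}$. Suppose that on each compact set $A^k$ is eventually equal to a field $A^\infty$. Then $A^\infty$ is good, with $u_{A^\infty}=\lim u_{A^k}$.

Let $A^0$ be the good field given by Proposition~\ref{prop:tilt}. It equals $I$ in $B_{R_0}$. By \eqref{Abound} it satisfies $1-\delta_k\le A^0\le1+\delta_k$ on
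\[
D_k=\{R_0+k-1<r<R_0+k\},\qquad\text{where }\delta_k=3\omega(R_0+k-1).
\]
We take $R_0$ so large that $\delta_1\le\delta_n$. Obtain $A^k$ from $A^{k-1}$ by replacing it on $D_k$ with a scalar field from Lemma~\ref{lem:MS}. By (i) this can be done so that (ii) applies. The result is a good scalar field $wI$, with $w=1$ in $B_{R_0}$ and $\abs{w-1}\le C_n\sqrt{\delta_k}$ on $D_k$.

It remains to make $w$ smooth. Let $(\zeta_k)_{k\ge0}$ be a smooth partition of unity with $\zeta_k$ supported in $\{\abs{r-k}<1\}$. In the sum $w=\sum\zeta_kw$ replace the terms $\zeta_kw$, one at a time, by $\zeta_kw_k$. Here $w_k$ is a smooth $L^1$-approximation of $w$ on $\{\abs{r-k}<1\}$ with the same upper and lower bounds as $w$ on that set. By (i) and (ii), the $w_k$ can be chosen so that $\tilde w=\sum\zeta_kw_k$ defines a good field.

The function $\tilde w$ is smooth and tends to $1$ at infinity. It is uniformly as close to $1$ as we wish if $R_0$ is large. The metric $\tg=\tilde w^{2/(n-2)}g$ has the required properties.
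\end{proof}

\begin{remark}
If $\sect\le-1$, then $\omega=O(e^{-(1-\alpha)r})$. Thus for any $\gamma<1$ we can have $\abs{g_\beta-g}=O(e^{-\gamma r})$ in Proposition~\ref{prop:tilt}, and $\phi=O(e^{-\gamma r/2})$ in Theorem~\ref{thm:main}(a).
\end{remark}

\section{Construction of $Q$-subsolutions}\label{sec:sub}

In this section we prove Theorem~\ref{thm:barrier}. All the subsolutions will be cut out of a single function $v$, so that one tilt serves for all of them and for all $Q$.

If $\sect\le-1$, let $U=1/r$. Otherwise let $U=\tau^{1/2}$. In both cases $U$ decreases from $\infty$ to $0$ and $f\abs{U'}\to\infty$. Moreover, for each $q$ allowed by \eqref{range} there is $R_q\ge2$ such that
\begin{equation}\label{Uq}
(\log\abs{U'})'\ge-\frac{n-1}{q}\,\frac{f'}{f}\qquad\text{for }r\ge R_q.
\end{equation}
Indeed, the left side is $-2/r$ in the first case, where $f'/f\ge1$. It is at least $-f'/f$ in the second case, where $q<n-1$.

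Using a partition of unity on each $O_k$, write
\[
\sum_{k=1}^\infty2^{-k}\mathbf 1_{O_k}=\sum_{j=1}^\infty\psi_j,\qquad0\le\psi_j\in C^\infty(\Sph^{n-1}).
\]
This sum is at most $1$, equals $1$ on $Z$, and is at most $1-2^{-k}$ outside $O_k$. Fix a small $\eta>0$ and choose $1<r_1<r_2<\dots\to\infty$ so that
\begin{equation}\label{rj}
\sum_{i\le j}\max\abs{d\psi_i}\le\frac\eta j\,f(r)\abs{U'(r)}\qquad\text{for }r\ge r_j.
\end{equation}
Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, convex, and non-increasing, with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. On $M\setminus\{o\}$ define
\[
v=-U(r)+\sum_{j=1}^\infty\psi_j(\theta)\,\chi\Bigl(\frac{U(r)}{U(r_j)}\Bigr).
\]
The $j$th term vanishes for $r\le r_j$, so $v$ is smooth. The terms are non-negative and tend to $\psi_j(\xi)$ at $\xi\in M(\infty)$. Hence
\begin{equation}\label{vprop}
v\le1-U,\qquad v<1-2^{-k}\ \text{ if }\theta\notin O_k,\qquad\lim_{x\to\xi}v(x)=1\ \text{ if }\xi\in Z.
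\end{equation}
The radial derivative of $v$ is $v_r=\mu\abs{U'}$, where
\[
\mu=1+\sum_j\frac{\psi_j(\theta)}{U(r_j)}\Bigl|\chi'\Bigl(\frac{U(r)}{U(r_j)}\Bigr)\Bigr|.
\]
Since $\chi$ is convex, $\mu$ is non-decreasing in $r$. Thus
\begin{equation}\label{vr}
v_r\ge\abs{U'},\qquad\partial_r\log v_r\ge(\log\abs{U'})'.
\end{equation}

Define a tangential form $\beta$ by
\[
dv=v_r\,(dr-\beta).
\]
It vanishes for $r\le r_1$. By \eqref{comp}, \eqref{rj}, and \eqref{vr}, we have $\abs\beta\le\eta/j$ for $r_j\le r\le r_{j+1}$. Let $\tg=g_{\beta,\lambda}$, where $\lambda\colon[0,\infty)\to[1-\eta,1]$ is smooth, equals $1$ on $[0,1]$, is non-decreasing on $[2,\infty)$, and tends to $1$. For small $\eta$ this is an $\eps$-perturbation of $g$.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
(a) The outer $\tg$-unit normal $N$ of the spheres $\{r=\text{const}\}$ depends smoothly on the point and on the value of $\lambda$, and $dr(N)=(1+\abs\beta^2/\lambda^2)^{1/2}$. The mean curvature of $\partial B_m$, $m\ge3$, is therefore
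\[
\lambda^{1-n}\diver(\lambda^{n-1}N)
\ge\lambda^{1-n}\lambda'\,\frac{\partial}{\partial\lambda}\Bigl(\lambda^{n-2}\sqrt{\lambda^2+\abs\beta^2}\Bigr)-C_m
\ge\lambda'(m)-C_m,
\]
where $C_m$ does not depend on the choice of $\lambda$. We choose $\lambda$ with $\lambda'(m)>C_m$ for all integers $m\ge3$. This is possible because $\lambda'$ needs to be large only on arbitrarily short intervals.

(b) Let $t>0$. By Lemma~\ref{lem:tilt}(a), the $\tg$-gradient of $tv$ is $tv_r\nabla r$, and its $\tg$-length is $tv_r$. By Lemma~\ref{lem:tilt}(b),
\[
Q_{\tg}[tv]=\diver_{\tg}\bigl(a(tv_r)\nabla r\bigr)
=a(tv_r)\Bigl(q_*\,\partial_r\log v_r+\Delta r+(n-1)\frac{\lambda'}\lambda\Bigr),
\]
where $q_*=tv_r\,a'(tv_r)/a(tv_r)\in(0,q]$. For $r\ge R_q$, the inequalities \eqref{comp}, \eqref{Uq}, and \eqref{vr} show that the bracket is at least $(1-q_*/q)(n-1)f'/f\ge0$. So $tv$ is a subsolution in $\{r>R_q\}$.

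Let $k$ be so large that $2^{-k}<U(R_q)$, and define
\[
b=2^kL\,(v-1+2^{-k})_+\ \text{ in }\{\theta\in V\},\qquad b=0\ \text{ elsewhere.}
\]
By \eqref{vprop}, $b$ vanishes near $\bar B_{R_q}$ and near the cone over $\partial V$. Locally it is thus either zero or the positive part of a subsolution. Hence $b$ is a subsolution on $M$. Its remaining properties follow from \eqref{vprop}.
\end{proof}

\section{Decay of $Q$-subsolutions}\label{sec:decay}

Put $G(t)=ta(t)$. By \eqref{struct}, for $s,t\ge0$ and $0<\delta\le1$,
\begin{equation}\label{G}
\delta^{q+1}G(t)\le G(\delta t)\le\delta G(t),\qquad s\,a(t)\le\delta G(t)+\delta^{-q}G(s).
\end{equation}
For the last inequality, distinguish the cases $s\le\delta t$ and $s>\delta t$. In particular, $G(t)\ge G(1)\min(t,t^{q+1})$.

Let $\tg$ be bi-Lipschitz equivalent to $g$, let $y\ge0$ be a $Q_{\tg}$-subsolution in an open set, and let $\eta\ge0$ be a Lipschitz function such that $\eta y$ has compact support in that set. Testing with $\eta y$ and using \eqref{G} with $\delta=1/2$, we obtain the Caccioppoli inequality
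\begin{equation}\label{cacc}
\int\eta\,G(\abs{\nabla y})\le C\int_{\{\eta>0\}}\eta\,G\bigl(y\abs{\nabla\log\eta}\bigr).
\end{equation}
By \eqref{G} we may, and do, take all norms and volumes with respect to $g$. We also note that, for $0<\zeta\le1$ and $s\ge0$,
\begin{equation}\label{cut}
\zeta^{q+1}G(s/\zeta)\le G(s).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
For some $\kappa$ with $1<\kappa<1+1/q$, all compactly supported $y\in W^{1,1}(M)$ satisfy
\begin{equation}\label{sob}
\|y\|_\kappa\le C\|\nabla y\|_1.
\end{equation}
Indeed, this holds with $\kappa=n/(n-1)$ on every Cartan-Hadamard manifold \cite{HS}, which suffices if $q<n-1$. If $\sect\le-1$, it also holds with $\kappa=1$ because $\Delta r\ge n-1$, and hence with all intermediate exponents.

Let $\zeta=\min(1,(r-R-1)_+)$ and $y=\zeta^{q+1}z_m$. By \eqref{G}--\eqref{cut} we have $\int G(\abs{\nabla y})\le C$, uniformly in $m$. Define $N>1$ by $N\kappa=(N-1)(1+1/q)$, and put $J=\int y^{N\kappa}$. Apply \eqref{sob} to $y^N$, split the integral according to whether $\abs{\nabla y}\ge1$ or not, and use H\"older's inequality in the second part. This gives
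\[
J^{1/\kappa}\le C\int y^{N-1}\abs{\nabla y}\le C+CJ^{q/(q+1)}.
\]
Since $q/(q+1)<1/\kappa$, the integrals $J$ are uniformly bounded. By Fatou's lemma, $\{z>\delta\}$ has finite volume for every $\delta>0$.

We conclude by De Giorgi's iteration. Let $r(x)>R+2$ and set
\[
t_j=(2-2^{-j})\delta,\qquad\rho_j=\tfrac12+2^{-j-1},\qquad V_j=\vol\bigl(\{z>t_j\}\cap B(x,\rho_j)\bigr).
\]
Let $\zeta_j$ be the radial piecewise linear cut-off that equals $1$ on $B(x,\rho_{j+1})$ and $0$ outside $B(x,\rho_j)$. Using \eqref{cacc}--\eqref{sob} and $t\le1+G(t)/G(1)$, we get
\[
2^{-j-1}\delta\,V_{j+1}^{1/\kappa}\le C\int\bigl|\nabla\bigl(\zeta_j^{q+1}(z-t_j)_+\bigr)\bigr|\le C\,2^{(q+1)j}V_j,
\]
with $C$ independent of $x$ and $j$. Since $\kappa>1$, it follows that $V_j\to0$ provided $V_0$ is less than a constant independent of $x$. This is the case when $r(x)$ is large, because $\{z>\delta\}$ has finite volume. For such $x$ we obtain $z(x)\le2\delta$.
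\end{proof}

\section{Construction of $M$ for $c<1$}\label{sec:example}

It remains to prove Theorem~\ref{thm:example}. Fix $\gamma$ with $\max(c,1/2)<\gamma<1$ and write $\ell=\log r$. Let $f$ be a smooth convex function with $f=r$ for $r\le2$ and $f=r\ell^\gamma$ for $r\ge3$. Put $K=f''/f$. For large $r$,
\[
\frac{c}{r^2\ell}\le K=\frac{\gamma}{r^2\ell}\Bigl(1-\frac{1-\gamma}\ell\Bigr)\le\frac{f'^2-1}{f^2}.
\]
Let $s\in[0,\pi]$ be the distance from the north pole of $\Sph^{n-1}$, and consider metrics on $\R^n$ of the form
\[
g=dr^2+f^2ds^2+w(r,s)^2g_{\Sph^{n-2}}.
\]
Such a metric is a warped product over the surface $dr^2+f^2ds^2$. The eigenvalues of its curvature operator are among $-K$, the eigenvalues of $-\Hess w/w$, and $w^{-2}-\abs{\nabla\log w}^2$; see \cite{BO}. Hence $\sect\le-K$ wherever
\begin{equation}\label{curv}
\Hess w\ge Kw\quad\text{and}\quad w^{-2}-\abs{\nabla\log w}^2\le-K.
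\end{equation}
The choice $w_0=f\sin s$ gives a rotationally symmetric Cartan-Hadamard manifold, and $w_0$ satisfies \eqref{curv} for large $r$.

For a small $\delta>0$, set
\[
\Phi=\delta\ell^3\sin s-\ell^2,\qquad D=\{\delta\ell\sin s>3/4\}.
\]
Let $\nu$ be smooth and convex, with $\nu(t)=1$ for $t\le1/2$ and $\nu(t)=t$ for $t\ge3/2$. The function $F(X,Y)=X\nu(Y/X)$ on $(0,\infty)^2$ is convex, homogeneous of degree one, and non-decreasing in each variable. It satisfies $X\le F\le X+Y$. Define
\[
w=F(w_0,e^\Phi)\ \text{ in }D,\qquad w=w_0\ \text{ elsewhere.}
\]
In $D$ we have $\ell>3/(4\delta)$. Where $3/4<\delta\ell\sin s\le1$ we thus have $e^\Phi\le1$ and $w_0\ge2$, so $w=w_0$ there. Hence $g$ is a smooth complete metric on $\R^n$, and $r$ is its distance from the origin.

\begin{Lem}
If $\delta$ is small enough, then $w$ satisfies \eqref{curv} in $D$.
\end{Lem}

\begin{proof}
In the orthonormal frame $\partial_r,\ f^{-1}\partial_s$ we have $r\nabla\Phi=(x,y)$, where
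\[
x=3\delta\ell^2\sin s-2\ell\ge\tfrac13\delta\ell^2\sin s\ge\ell/4,\qquad y=\delta\ell^{3-\gamma}\cos s.
\]
The entries of $r^2\Hess\Phi$ are
\begin{align*}
r^2\Phi_{rr}&=-x+6\delta\ell\sin s-2=-(1+o(1))x,\\
\frac{r^2}f\Bigl(\Phi_{rs}-\frac{f'}f\Phi_s\Bigr)&=\Bigl(\frac{3-\gamma}\ell-1\Bigr)y=-(1+o(1))y,\\
r^2\Bigl(\frac{\Phi_{ss}}{f^2}+\frac{f'}f\Phi_r\Bigr)&=\Bigl(1+\frac\gamma\ell\Bigr)x-\delta\ell^{3-2\gamma}\sin s=(1+o(1))x.
\end{align*}
Here $o(1)\to0$ uniformly in $D$ as $\delta\to0$, and the last line uses $\gamma>1/2$. Since $r^2K=o(1)$,
\[
r^2\bigl(\Hess\Phi+d\Phi\otimes d\Phi-K\bigr)=
\begin{pmatrix}x^2-(1+o(1))x&(x-1+o(1))y\\(x-1+o(1))y&y^2+(1+o(1))x\end{pmatrix}.
\]
The diagonal entries are positive and the determinant is $(1+o(1))(xy^2+x^3)>0$. Therefore $\Hess e^\Phi\ge Ke^\Phi$. The properties of $F$ now give
\[
\Hess w\ge F_X\Hess w_0+F_Y\Hess e^\Phi\ge K(F_Xw_0+F_Ye^\Phi)=Kw.
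\]

Next, $\nabla\log w$ is a convex combination of $\nabla\Phi$ and $\nabla\log w_0$, and
\[
r\nabla\log w_0=(1+\gamma/\ell,\ \ell^{-\gamma}\cot s).
\]
Each of $x$ and $y$ is at least as large in absolute value as the corresponding component of this vector, and has the same sign. Thus $\abs{\nabla\log w}\ge\abs{\nabla\log w_0}$. Since $w\ge w_0$, the second inequality in \eqref{curv} follows from the one for $w_0$.
\end{proof}

So $(M,g)=(\R^n,g)$ is a Cartan-Hadamard manifold with $\sect\le-c/(r^2\log r)$ for large $r$. From $w\le w_0+e^\Phi$ we get, for large $R$,
\begin{equation}\label{volume}
\log\vol(B_{R+1})\le C(\log R)^3.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $b\ge0$ be a bounded $Q_{\tg}$-subsolution that vanishes in a neighborhood of $\Sigma$. There are $r_1>3$ and a compact set $I\subset(0,\pi)\setminus\{\pi/2\}$ such that $b=0$ whenever $r\ge r_1$ and $s\notin I$. After increasing $r_1$, we have $w=e^\Phi$ for $r\ge r_1$ and $s$ near $I$. There the unit vector field $X=\operatorname{sign}(\cos s)f^{-1}\partial_s$, which is tangent to $\partial B_r$, satisfies
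\[
\diver_{\partial B_r}X=(n-2)\frac{\delta\ell^3\abs{\cos s}}f\ge\sigma(r):=\frac{c_1\ell^{3-\gamma}}r
\]
for some $c_1>0$. Let $\hat G(t)=\int_0^ta$, so that $G\le(q+1)\hat G$. For almost every $r>r_1$, integration by parts on $\partial B_r$ gives
\[
\frac1{q+1}\int_{\partial B_r}G(\sigma b)\le\frac1\sigma\int_{\partial B_r}\hat G(\sigma b)\diver_{\partial B_r}X\le\int_{\partial B_r}a(\sigma b)\abs{\nabla b}.
\]
By \eqref{G} we conclude that
\begin{equation}\label{hardy}
\int_{\partial B_r}G(\sigma b)\le C\int_{\partial B_r}G(\abs{\nabla b}).
\end{equation}

Let $\Psi(r)=\int_{r_1}^{\max(r,r_1)}\sigma$ and $\zeta=\min(1,(R+1-r)_+)$. We apply \eqref{cacc} with the radial function $\eta=\zeta^{q+1}e^{-t\Psi}$, where $0<t\le1/2$. Using $G(s_1+s_2)\le G(2s_1)+G(2s_2)$, \eqref{G}, and \eqref{cut}, we obtain
\[
\int\eta\,G(\abs{\nabla b})\le Ct\int_{\{r>r_1\}}\eta\,G(\sigma b)+Ce^{-t\Psi(R)}\vol(B_{R+1}),
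\]
with $C$ independent of $t$ and $R$. By \eqref{hardy}, we can fix $t$ so small that the first term on the right is at most half of the left side. The second term tends to zero as $R\to\infty$, by \eqref{volume} and because $\Psi(R)$ grows like $(\log R)^{4-\gamma}$ with $4-\gamma>3$. Hence $\nabla b=0$, and so $b=0$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:map}--\ref{thm:example}, and with them those of Theorems~\ref{thm:main} and~\ref{thm:sharp}.

\begin{thebibliography}{99}

\bibitem{ARS} A.~Aiolfi, J.~Ripoll, and M.~Soret, The Dirichlet problem for the minimal hypersurface equation on arbitrary domains of a Riemannian manifold, \emph{Manuscripta Math.} 149 (2016), 71--81.

\bibitem{A87} A.~Ancona, Negatively curved manifolds, elliptic operators, and the Martin boundary, \emph{Ann. of Math. (2)} 125 (1987), 495--536.

\bibitem{A94} A.~Ancona, Convexity at infinity and Brownian motion on manifolds with unbounded negative curvature, \emph{Rev. Mat. Iberoamericana} 10 (1994), 189--220.

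\bibitem{And} M.~T. Anderson, The Dirichlet problem at infinity for manifolds of negative curvature, \emph{J. Differential Geom.} 18 (1983), 701--721.

\bibitem{AS} M.~T. Anderson and R.~Schoen, Positive harmonic functions on complete manifolds of negative curvature, \emph{Ann. of Math. (2)} 121 (1985), 429--461.

\bibitem{ATU} M.~Arnaudon, A.~Thalmaier, and S.~Ulsamer, Existence of non-trivial harmonic functions on Cartan-Hadamard manifolds of unbounded curvature, \emph{Math. Z.} 263 (2009), 369--409.

\bibitem{BO} R.~L. Bishop and B.~O'Neill, Manifolds of negative curvature, \emph{Trans. Amer. Math. Soc.} 145 (1969), 1--49.

\bibitem{Bor} A.~Borb\'ely, The nonsolvability of the Dirichlet problem on negatively curved manifolds, \emph{Differential Geom. Appl.} 8 (1998), 217--237.

\bibitem{CHR1} J.-B. Casteras, I.~Holopainen, and J.~B. Ripoll, On the asymptotic Dirichlet problem for the minimal hypersurface equation in a Hadamard manifold, arXiv:1311.5693.

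\bibitem{CHR2} J.-B. Casteras, I.~Holopainen, and J.~B. Ripoll, Asymptotic Dirichlet problem for $\mathcal A$-harmonic and minimal graph equations in Cartan-Hadamard manifolds, arXiv:1501.05249.

\bibitem{Cheng} S.~Y. Cheng, The Dirichlet problem at infinity for non-positively curved manifolds, \emph{Comm. Anal. Geom.} 1 (1993), 101--112.

\bibitem{Choi} H.~I. Choi, Asymptotic Dirichlet problems for harmonic functions on Riemannian manifolds, \emph{Trans. Amer. Math. Soc.} 281 (1984), 691--716.

\bibitem{DM} G.~David and S.~Mayboroda, Good elliptic operators on Cantor sets, \emph{Adv. Math.} 383 (2021), 107687.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GW} R.~E. Greene and H.~Wu, \emph{Function theory on manifolds which possess a pole}, Lecture Notes in Math. 699, Springer, 1979.

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen, and O.~Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford Univ. Press, 1993.

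\bibitem{HS} D.~Hoffman and J.~Spruck, Sobolev and isoperimetric inequalities for Riemannian submanifolds, \emph{Comm. Pure Appl. Math.} 27 (1974), 715--727.

\bibitem{HR} I.~Holopainen and J.~B. Ripoll, Nonsolvability of the asymptotic Dirichlet problems for some quasilinear elliptic PDEs on Hadamard manifolds, arXiv:1312.6285.

\bibitem{Hsu} E.~P. Hsu, Brownian motion and Dirichlet problems at infinity, \emph{Ann. Probab.} 31 (2003), 1305--1319.

\bibitem{Ji} R.~Ji, The asymptotic Dirichlet problems on manifolds with unbounded negative curvature, arXiv:1401.2476.

\bibitem{JKO} V.~V. Jikov, S.~M. Kozlov, and O.~A. Oleinik, \emph{Homogenization of differential operators and integral functionals}, Springer, 1994.

\bibitem{LSW} W.~Littman, G.~Stampacchia, and H.~F. Weinberger, Regular points for elliptic equations with discontinuous coefficients, \emph{Ann. Scuola Norm. Sup. Pisa (3)} 17 (1963), 43--77.

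\bibitem{Ly} T.~Lyons, Instability of the Liouville property for quasi-isometric Riemannian manifolds and reversible Markov chains, \emph{J. Differential Geom.} 26 (1987), 33--66.

\bibitem{Mar} P.~March, Brownian motion and harmonic functions on rotationally symmetric manifolds, \emph{Ann. Probab.} 14 (1986), 793--801.

\bibitem{MS} A.~Marino and S.~Spagnolo, Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}(x)D_j)$ con operatori $\sum D_j(\beta(x)D_j)$, \emph{Ann. Scuola Norm. Sup. Pisa (3)} 23 (1969), 657--673.

\bibitem{Neel} R.~W. Neel, Brownian motion and the Dirichlet problem at infinity on two-dimensional Cartan-Hadamard manifolds, arXiv:0912.0330.

\bibitem{RT} J.~Ripoll and M.~Telichevesky, Regularity at infinity of Hadamard manifolds with respect to some elliptic operators and applications to asymptotic Dirichlet problems, arXiv:1301.0444.

\bibitem{Spr} J.~Spruck, Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\R$, \emph{Pure Appl. Math. Q.} 3 (2007), 785--800.

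\bibitem{Sul} D.~Sullivan, The Dirichlet problem at infinity for a negatively curved manifold, \emph{J. Differential Geom.} 18 (1983), 723--732.

\bibitem{Va} A.~V\"ah\"akangas, Dirichlet problem at infinity for $\mathcal A$-harmonic functions, \emph{Potential Anal.} 27 (2007), 27--44.

\end{thebibliography}

\end{document}
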